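\documentclass[aps,prx,reprint,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\vev}[1]{\left\langle #1 \right\rangle}

\begin{document}

\title{\bf Universal light towers at infinite distance along $\sigma$-model flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We establish the distance conjecture along one-loop renormalization group flows of two-dimensional $\sigma$ models, with no supersymmetry and no linearization. The target is any closed $D$-manifold whose curvature decays at least as the inverse of the flow time. We prove that either the flow reaches a flat metric at finite distance, or it has infinite length and an entire tower of scalar operators becomes exponentially light. The rate is at least $1/\sqrt{D}$, which is optimal, except for targets covered by non-Abelian nilmanifolds, where we obtain a smaller explicit rate. For K\"ahler targets and for negative Yamabe invariant we prove exponential decay with no curvature hypothesis. We also compute the leading anomalous dimensions of the bilinear higher-spin currents for every spin and every target, and we show that they decay at a rate of at least $2/\sqrt{D}$. Exponential suppression, previously found mode by mode for a particular D1-brane deformation, is thus a general property of these flows.
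\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The distance conjecture~\cite{OV} asserts that infinite-distance limits in quantum gravity come with towers of exponentially light states. Holography turns it into a statement about operator dimensions~\cite{CFTDC}, parts of which have been proven on conformal manifolds. Above two dimensions, higher-spin points lie at infinite distance~\cite{BC}. In two dimensions, Ooguri and Wang~\cite{OW} showed that a vanishing gap implies infinite distance, with an exponential rate between $1/\sqrt{c}$ and $1$ along optimal geodesics, where $c$ is the central charge. These theorems lead from the tower to the distance, and they require exactly marginal couplings, which are rarely available once supersymmetry is broken.

Basile~\cite{Basile} proposed to measure distances along renormalization group (RG) flows instead, using the information metric~\cite{Stout} (see also~\cite{BCPS}). For D1-branes in non-supersymmetric orientifolds, the last step of the flux cascade was modeled in~\cite{Basile} by a $\sigma$ model with $D=8$, and the linearized one-loop flow gave evidence for an emergent string~\cite{LLW}. However, the two halves of that result hold on different targets. On $\mathbb{R}^8$ the distance grows linearly in the RG time, but the integrated anomalous dimensions decay only as a power, as noted in~\cite{Basile}. On a torus they decay exponentially in the RG time, but then the distance converges. Exponential suppression thus appeared to be a delicate feature of one deformation.

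A closely related proposal is the Ricci flow conjecture of Kehagias, L\"ust and L\"ust~\cite{KLL}, according to which a Ricci flow of infinite length produces a light tower. It has been extended in several directions~\cite{DLR}, but to our knowledge it has only been verified in examples.

In this paper we settle the question for all one-loop flows on closed targets whose curvature is $\mathcal{O}(1/t)$ at large RG time $t$. Unless the metric converges to a flat one, the length $\ell$ of the flow diverges, and the dimensions $\Delta_k$ of scalar operators and the anomalous dimensions $\gamma_s$ of spin-$s$ currents obey
\begin{equation}\label{eq:summary}
\Delta_k \leq C k^2 e^{-\kappa \ell/\sqrt{D}} \, , \qquad
\gamma_s \leq C \log s \; e^{-2\ell/\sqrt{D}} \, .
\end{equation}
Here $\kappa>0$ is fixed by the topology, and equals one outside an explicit family of targets. Infinite distance and exponential decay now hold in the same theory, for the full non-linear flow. The rate $1/\sqrt{D}$ is the lower bound of~\cite{OW} with $c=D$, here obtained away from any conformal manifold and without assuming that the gap closes.

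In Sec.~\ref{sec:flows} we state the result precisely and bound the growth of $\ell$ using Perelman's entropy~\cite{Perelman}. In Sec.~\ref{sec:size} we show that the target must grow. In Sec.~\ref{sec:towers} we prove that the distance diverges and derive Eq.~\eqref{eq:summary}. There we also remove the curvature hypothesis for two large classes of targets, and we determine the spin dependence of $\gamma_s$, which was left open in~\cite{Basile} and was known for spheres from~\cite{GK}.

\section{Renormalization group flows and their length}\label{sec:flows}

As in~\cite{Basile}, we shall consider the bosonic $\sigma$ model and its one-loop flow~\cite{Friedan},
\begin{equation}\label{eq:flow}
S = \frac{1}{2\pi\alpha} \int d^2z \, G_{ij} \, \partial X^i \bar\partial X^j \, , \quad
\partial_t G_{ij} = - \alpha R_{ij} \, ,
\end{equation}
and we set $\alpha=2$. The target $\M$ is closed and connected, with dimension $D\geq2$, volume $V(t)$ and diameter $d(t)$. We always assume that the flow exists for all $t\geq0$. We call it \emph{infrared (IR) free} if
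\begin{equation}\label{eq:free}
|\Rm| \leq \frac{A}{t}
\end{equation}
for some $A$, where $|\Rm|^2=R_{ijkl}R^{ijkl}$. This is the running of a marginally irrelevant coupling, and higher loops are then suppressed by powers of $1/t$. Geometers call such flows Type III. The condition is automatic for $D\leq3$~\cite{Bamler3} and for locally homogeneous targets~\cite{Bohm}. From now on $t\geq1$ unless stated otherwise, and $c$, $C$ are positive constants that may depend on the flow but not on $t$, $k$ or $s$.

Correlators on a closed target require a normalized distribution for the zero mode of $X$. We adopt the standard one~\cite{Perelman,Tseytlin}, $e^{-f}dV$, where $e^{-f/2}$ is the normalized ground state of
\begin{equation}
H = -4\nabla^2 + R \, .
\end{equation}
The lowest eigenvalue $\lambda$ of $H$ thus satisfies
\begin{equation}\label{eq:ground}
2\nabla^2 f - |\nabla f|^2 + R = \lambda \, .
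\end{equation}
We denote averages in this measure by $\vev{\cdot}$, and ordinary volume averages by a bar. The one-loop dimensions $0=\Delta_0<\Delta_1\leq\dots$ of scalar operators are the eigenvalues of $-\nabla^2+\nabla f\cdot\nabla$, or equivalently of $(H-\lambda)/4$.

At leading order, the two-point function of $\delta G_{ij}\partial X^i\bar\partial X^j$ is $|z|^{-4}\vev{\delta G_{ij}\delta G^{ij}}$. Its coefficient defines the Zamolodchikov metric, normalized as in~\cite{OW}. The gradient of Eq.~\eqref{eq:ground} shows that $\Ric+\nabla\nabla f$ is orthogonal to all diffeomorphisms in this metric. The physical speed and length of the flow are therefore
\begin{equation}\label{eq:length}
v = 2 \vev{|\Ric+\nabla\nabla f|^2}^{1/2} , \qquad \ell(t) = \int_1^t v \, dt' \, .
\end{equation}
For small transverse-traceless deformations of flat space this is the distance used in~\cite{Basile}, up to the normalization of the zero-mode measure.

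Let us set $\kappa=1$, unless $\M$ is finitely covered by the quotient of a simply connected non-Abelian nilpotent group by a lattice. In that case $\pi_1(\M)$ has polynomial growth of some degree $Q\geq D+1$, and we set $\kappa=1-D/Q$. Our main result is the following dichotomy.

\emph{Every IR-free flow either converges exponentially to a flat metric, with finite length and a non-zero limiting gap, or has infinite length and satisfies Eq.~\eqref{eq:summary} for all $k\geq1$ and all even $s\geq4$.}

\subsection{A universal speed limit}\label{sec:speed}

In this subsection no curvature bound is needed. Perelman's variation formula~\cite{Perelman} reads $\dot\lambda=v^2/2$. The trace of $\Ric+\nabla\nabla f$ has average $\vev{R+|\nabla f|^2}=\lambda$, so that the Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:trace}
v \geq \frac{2|\lambda|}{\sqrt{D}} \, , \qquad \dot\lambda \geq \frac{2\lambda^2}{D} \, .
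\end{equation}
A positive $\lambda$ would blow up in finite time. Integrating the second inequality, one obtains the known bounds $-D/2t\leq\lambda\leq0$~\cite{Perelman,FIN}.

These bounds limit the length of the flow. The inequality of arithmetic and geometric means yields
\begin{equation}
v \leq \frac{t v^2}{2\sqrt{D}} + \frac{\sqrt{D}}{2t} = \frac{t\dot\lambda}{\sqrt{D}} + \frac{\sqrt{D}}{2t} \, ,
\end{equation}
while an integration by parts gives
\begin{equation}
\int_1^t t'\dot\lambda \, dt' \leq |\lambda(1)| + \int_1^t |\lambda| \, dt' \leq \frac{D}{2}\,(1+\log t) \, .
\end{equation}
Hence $\ell\leq\sqrt{D}\,(\log t+\frac12)$, that is,
\begin{equation}\label{eq:speed}
\frac{1}{t} \leq \sqrt{e} \; e^{-\ell/\sqrt{D}} \, .
\end{equation}
Any quantity that decays as a power of the RG time therefore decays exponentially in the distance. The growth $\ell\propto t$ found in~\cite{Basile} evades Eq.~\eqref{eq:speed} because the zero mode is there integrated over an infinite volume.

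For a bound in the opposite direction, the volume average of Eq.~\eqref{eq:ground} gives $\overline{R}=\lambda+\overline{|\nabla f|^2}$. Since $\dot V/V=-\overline{R}$, we find
\begin{equation}\label{eq:lower}
\log\frac{V(t)}{V(1)} + \int_1^t \overline{|\nabla f|^2} \, dt' = \int_1^t |\lambda| \, dt' \leq \frac{\sqrt{D}}{2}\,\ell \, .
\end{equation}
The two bounds meet when the volume growth is maximal,
\begin{equation}\label{eq:maximal}
V \geq c\,t^{D/2} \quad \Longrightarrow \quad \ell = \sqrt{D}\,\log t + \mathcal{O}(1) \, .
\end{equation}
This applies to every IR-free flow with Euler characteristic $\chi\neq0$, since the Chern-Gauss-Bonnet formula gives $|\chi|\leq CVt^{-D/2}$.

\section{Growth of the target space}\label{sec:size}

For a general IR-free flow some directions may shrink while others expand. We shall now prove that, unless the flow converges exponentially to a flat metric,
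\begin{equation}\label{eq:diameter}
d(t)^2 \geq c\,t^{\kappa} \, .
\end{equation}

Besides standard comparison geometry~\cite{Petersen}, we shall use Shi's estimates~\cite{Shi}, by which Eq.~\eqref{eq:free} implies $|\nabla^n\Rm|\leq C_n t^{-1-n/2}$. Thus $G/t$, pulled back by the exponential map to a tangent ball of fixed small radius, is bounded with all its derivatives. Elliptic estimates on these balls hold with uniform constants, even if $\M$ contains short cycles.

\subsection{A lower bound on volumes}

We first show that every ball of radius $\sqrt{t}$ satisfies
\begin{equation}\label{eq:ball}
\mathrm{Vol}\,B(x,\sqrt{t}) \geq c \, .
\end{equation}
Let $u$ be a probability density that solves the conjugate heat equation $\partial_t u=-\nabla^2u+Ru$, and define
\begin{equation}
\mathcal{S} = -\int u\log u \, dV \, , \qquad \mathcal{F} = \int \sqrt{u}\,H\sqrt{u} \, dV \, .
\end{equation}
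These functionals obey~\cite{Perelman,FIN}
\begin{equation}\label{eq:entropy}
\dot{\mathcal{S}} = -\mathcal{F} \, , \qquad \dot{\mathcal{F}} \geq \frac{2}{D}\,\mathcal{F}^2 \, .
\end{equation}
At a time $T\geq1$ we take $\sqrt{u}$ proportional to $\max(0,1-\mathrm{dist}(x,\cdot)/\sqrt{T})$, understood as a limit of smooth positive functions, and we solve backwards to $t=0$. By Bishop-Gromov comparison, the balls of radii $\sqrt{T}$ and $\sqrt{T}/2$ have comparable volumes, so that $\mathcal{F}(T)\leq C/T$. Equation~\eqref{eq:entropy} then gives $\mathcal{F}\leq C/T$ on all of $[0,T]$, and hence $\mathcal{S}(T)\geq\mathcal{S}(0)-C$.

The bound on $\mathcal{F}(0)$ also controls $\int|\nabla\sqrt{u}|^2dV$ in the fixed metric $G(0)$, whose logarithmic Sobolev inequality gives $\mathcal{S}(0)\geq-C$. Finally, Jensen's inequality gives $\mathcal{S}(T)\leq\log\mathrm{Vol}\,B(x,\sqrt{T})$, which proves Eq.~\eqref{eq:ball}.

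\subsection{Nilmanifolds and tori}\label{sec:nil}

If $d^2/t$ is bounded away from zero, Eq.~\eqref{eq:diameter} holds. Otherwise $d^2/t\to0$ along a sequence $t_i\to\infty$, and so does $d^2\max|\Rm|$. By Gromov's theorem on almost flat manifolds~\cite{Gromov}, $\M$ then has a finite cover $\M'=\Gamma\backslash N$, with $\Gamma$ a lattice in a simply connected nilpotent group $N$. We fix this cover and lift the flow to it. Its diameter $d'$ is comparable to $d$, and its volume satisfies $V'\geq c$ by Eq.~\eqref{eq:ball}.

Suppose first that $N$ is non-Abelian. For any finite generating set, $\Gamma$ has at least $2^{-Q^2}n^Q$ elements of word length at most $n$~\cite[Prop.~3.1]{LMTT}. At each time, the elements that move a base point of the universal cover by at most $2d'$ generate $\Gamma$. The translates of a Dirichlet domain by words of length at most $n$ then lie in a ball of radius $3nd'$. If $3d'\leq\sqrt{t}$, we choose $n=\lfloor\sqrt{t}/3d'\rfloor$, and Bishop's inequality gives
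\begin{equation}
c\,V' \left(\frac{\sqrt{t}}{d'}\right)^{Q} \leq t^{D/2} \, .
\end{equation}
Thus $d'^2\geq c\,t^{1-D/Q}$, which is also true if $3d'>\sqrt{t}$. This is Eq.~\eqref{eq:diameter}.

Suppose now that $N$ is Abelian, so that $\M'$ is a torus. We claim that the flow converges. Convergence for almost flat tori goes back to Guzhvina~\cite{Guzhvina} (see also~\cite{Lott} for $D=3$), and we include a short argument suited to our setting.

Elliptic estimates give $|\nabla\theta|\leq Ct^{-1/2}\max|\theta|$ for every harmonic one-form $\theta$ on $\M'$. At the times $t_i$, the norm of each such form is therefore constant up to a relative error $Cd'/\sqrt{t_i}\to0$. These forms span a $D$-dimensional space, so we can choose a basis $\theta^a$ that is orthonormal at one point, and it is then nearly orthonormal everywhere. The metric $\sum_a\theta^a\otimes\theta^a$ is flat, because the $\theta^a$ are closed, and it agrees with $G(t_i)$ up to a factor $1+o(1)$.

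We can write this flat torus as $\mathbb{R}^D/\Lambda$, where every point of $\mathbb{R}^D$ lies within $2d'$ of $\Lambda$. Let $e_a$ be an orthonormal basis, and choose lattice vectors within $2d'$ of the points $10Dd'e_a$. They span a sublattice, which defines a finite cover of $\M'$ with diameter at most $Cd'$ and volume at least $cd'^D$. On these covers, the metrics $G(t_i)/d'^2$ have bounded diameter and volume bounded below, while the curvature and all its derivatives tend to zero. By Cheeger-Gromov compactness, a subsequence converges smoothly to a flat torus, up to diffeomorphisms.

Every metric sufficiently close to a flat torus flows exponentially fast to a flat metric~\cite{GIK}. We apply this at one large $t_i$. By uniqueness of the Ricci flow, the flow on $\M$ converges as well, which completes the proof of Eq.~\eqref{eq:diameter}.

\section{Infinite distances and light towers}\label{sec:towers}

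If the flow converges exponentially to a flat metric, then $\Delta_1$ tends to the positive gap of the limit. Moreover $|\lambda|\leq\max|R|$ decays exponentially, and the length is finite because $\int_t^{t+1}v\,dt'\leq\sqrt{2|\lambda(t)|}$. By~\cite{GIK}, all small deformations of a torus are of this type, including those considered in~\cite{Basile}. We now turn to the remaining IR-free flows, for which Eq.~\eqref{eq:diameter} holds.

\subsection{Divergence of the distance}\label{sec:infinite}

Suppose that the length were finite. Since $V\geq c$, Eq.~\eqref{eq:lower} would imply
\begin{equation}\label{eq:finite}
V \leq C \, , \qquad \int_1^\infty \left(v+\overline{|\nabla f|^2}\right) dt < \infty \, .
\end{equation}
Placing disjoint balls of radius $\sqrt{t}$ along a minimizing geodesic, Eq.~\eqref{eq:ball} then gives $d\leq C\sqrt{t}$.

The rescaled metric $G/t$ thus has bounded diameter, and its curvature is bounded with all derivatives. The Harnack and Schauder estimates for the positive solution $e^{-f/2}$ of $(H-\lambda)e^{-f/2}=0$ bound all derivatives of $f$ in this metric. In particular, $Ve^{-f}$ lies between two positive constants, so that the two kinds of average are comparable.

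By Bishop-Gromov comparison, a ball of rescaled radius $r\leq1$ contains a fraction at least $cr^D$ of the volume. A tensor with bounded gradient and small mean square is therefore uniformly small. We apply this to $\nabla f$ and to $\Ric+\nabla\nabla f$. Since the third derivatives of $f$ are bounded, $\nabla\nabla f$ is small whenever $\nabla f$ is. Undoing the rescaling, for each $\eta>0$ there is a $\delta>0$ such that
\begin{equation}
t\left(v+\overline{|\nabla f|^2}\right) \leq \delta \quad \Longrightarrow \quad t\max|\Ric| \leq \eta \, .
\end{equation}

By Eq.~\eqref{eq:finite}, the times at which the premise fails have finite measure with respect to $dt/t$, and at those times $t\max|\Ric|$ is still bounded. Lengths change at a relative rate of at most $\max|\Ric|$, so that $d(t)\leq C_\eta t^\eta$. For $\eta<\kappa/2$ this contradicts Eq.~\eqref{eq:diameter}. The distance is therefore infinite.

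\subsection{The tower of scalar operators}\label{sec:scalars}

If $\Ric\geq-(D-1)KG$ with $K\geq0$, Cheng's theorem~\cite{Cheng} bounds the $k$th non-zero eigenvalue of $-\nabla^2$ by $C_D(K+k^2/d^2)$. By the min-max principle, $\Delta_k$ exceeds this eigenvalue by at most $(\max R-\min R)/4\leq C/t$. Equations~\eqref{eq:diameter} and~\eqref{eq:speed} then give
\begin{equation}\label{eq:scalar}
\Delta_k \leq C k^2 t^{-\kappa} \leq C' k^2 e^{-\kappa\ell/\sqrt{D}} \, ,
\end{equation}
which is the first half of Eq.~\eqref{eq:summary}.

The rate $1/\sqrt{D}$ cannot be improved. On an Einstein target of negative curvature, $G(t)=a(t)G(1)$ and $f$ is spatially constant. Hence $\ell=\sqrt{D}\log a$, and $\Delta_k(t)=\Delta_k(1)\,e^{-\ell/\sqrt{D}}$ exactly.

The exception for nilmanifolds is also necessary. Generalizing the three-dimensional example in~\cite{KLL}, consider the Heisenberg manifold with $D=2n+1$ and
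\begin{equation}
G = a\sum_{i=1}^n \left(dx_i^2+dy_i^2\right) + b\Big(dz-\sum_{i=1}^n x_i\,dy_i\Big)^2 .
\end{equation}
Setting $q=b/a^2$, the Ricci eigenvalues are $-q/2$, with multiplicity $2n$, and $nq/2$. Thus $\dot a/a=q$, $\dot b/b=-nq$ and $\dot q=-(n+2)q^2$, while $v=q\sqrt{n(n+2)}$. Modes that depend on $z$ become heavy as $b\to0$, so that at late times
\begin{equation}
\Delta_k \propto a^{-1} \propto e^{-\ell/\sqrt{n(n+2)}} \, .
\end{equation}
For $n\geq2$ this rate is below $1/\sqrt{D}$. Winding operators around the shrinking circle are not counted among the $\Delta_k$, and may become light faster.

\subsection{Towers without curvature bounds}\label{sec:weyl}

We now drop Eq.~\eqref{eq:free}. The existence of the flow alone implies a Weyl-type lower bound on the number of light operators. For $0<\tau\leq t$, we claim that
\begin{equation}\label{eq:weyl}
\mathcal{N} \equiv \#\Big\{k\geq0 : \Delta_k(t)\leq\frac{D}{2\tau}\Big\} \geq c_D\,\frac{V(t+\tau)}{\tau^{D/2}} \, ,
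\end{equation}
where $c_D>0$ depends only on $D$. The proof averages over trial states, in the spirit of~\cite{Kroger}.

Let $u_x$ be the conjugate heat kernel at time $t$ based at $(x,t+\tau)$. Equation~\eqref{eq:entropy} implies $\mathcal{F}[u_x]\leq D/2\tau$, since otherwise $\mathcal{F}$ would blow up before $t+\tau$. We also use the entropy bound and the Poincar\'e inequality~\cite{Perelman,HN}
\begin{equation}
\begin{aligned}
\mathcal{S}[u_x] &\leq \frac{D}{2}\log(4\pi e\tau) \, , \\
\mathrm{Var}_{u_x}(\varphi) &\leq 2\tau\int|\nabla\varphi|^2 u_x \, dV \, ,
\end{aligned}
\end{equation}
which hold along any Ricci flow on a closed manifold. The maximum principle gives $R\geq-D/2t$, so that, as in~\cite{BamlerEntropy},
\begin{equation}
\mathrm{Var}_{u_x}(\log u_x) \leq 2\tau\left(\frac{D}{2\tau}+\frac{D}{2t}\right) \leq 2D \, .
\end{equation}
Let $\rho=e^{-\sqrt{32D}}(4\pi e\tau)^{-D/2}$ and $\Omega_x=\{u_x\geq\rho\}$. The set $\Omega_x$ has volume at most $1/\rho$. By Chebyshev's inequality, its complement has $u_x$-probability at most $1/16$.

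The non-negative operator $(H-\lambda)/4$ has expectation value at most $D/4\tau$ in the state $\sqrt{u_x}$. Hence the projection of this state on the $\mathcal{N}$ orthonormal eigenfunctions $\psi_k$ counted in Eq.~\eqref{eq:weyl} has norm at least $1/\sqrt2$. Restricting the state to $\Omega_x$ lowers that norm by at most $1/4$, and $(1/\sqrt2-1/4)^2>1/5$. The Cauchy-Schwarz inequality now gives
\begin{equation}
\frac15 \leq \sum_{k<\mathcal{N}} \Big|\int_{\Omega_x}\psi_k\sqrt{u_x}\,dV\Big|^2 \leq \frac{1}{\rho}\sum_{k<\mathcal{N}}\int\psi_k^2\,u_x\,dV \, .
\end{equation}
As a function of its base point the kernel solves the heat equation, so the lower bound on $R$ implies $\int u_x(y)\,dV_{t+\tau}(x)\leq(1+\tau/t)^{D/2}\leq2^{D/2}$. Integrating over $x$ yields $V(t+\tau)\leq5\cdot2^{D/2}\mathcal{N}/\rho$, which is Eq.~\eqref{eq:weyl}.

Suppose now that $V\geq c\,t^\nu$ with $0<\nu\leq D/2$. The distance is infinite by Eq.~\eqref{eq:lower}. Taking $\tau$ to be the smaller of $t$ and $[c_Dc\,t^\nu/(k+1)]^{2/D}$ ensures $\mathcal{N}\geq k+1$, and therefore
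\begin{equation}\label{eq:nocurv}
\Delta_k \leq C k^{2/D} t^{-2\nu/D} \leq C' k^{2/D} \exp\left(-\frac{2\nu}{D}\frac{\ell}{\sqrt{D}}\right) .
\end{equation}
The power of $k$ is that of a $D$-dimensional Kaluza-Klein tower. Two classes of targets have the required volume growth.

If $D\geq3$ and the Yamabe invariant $Y$ of $\M$ is negative, every metric satisfies $\lambda V^{2/D}\leq Y$~\cite{AIL}. Since $\lambda\geq-D/2t$, we can take $\nu=D/2$. Equation~\eqref{eq:maximal} then holds, and Eq.~\eqref{eq:nocurv} has the optimal rate $1/\sqrt{D}$.

If $G(0)$ is K\"ahler, the K\"ahler class moves linearly in the direction of the canonical class, which must be nef for the flow to exist at all times~\cite{Tosatti}. Thus $V(t)$ is a polynomial with non-negative coefficients. A nef class of degree zero contains a positive current of zero mass and is trivial, so the linear term is positive unless $c_1(\M)=0$ in real cohomology. If $c_1(\M)=0$, the flow converges exponentially to a Ricci-flat metric~\cite{Cao,Tosatti}, and has finite length as above. In all other cases the length is infinite and Eq.~\eqref{eq:nocurv} holds with $\nu\geq1$. This establishes the conjecture for \emph{every} K\"ahler flow that exists for all times.

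\subsection{The tower of higher-spin currents}\label{sec:currents}

We shall extract $\gamma_s$ from the failure of current conservation, following the method of~\cite{Anselmi,GK}. If $K_s$ is the quasi-primary part of $\bar\partial J_s$, then at leading order
\begin{equation}\label{eq:recombination}
\gamma_s = \frac{\|K_s\|^2}{\|J_s\|^2} \, ,
\end{equation}
with norms computed in the free oscillator vacuum and averaged over the zero mode. At a fixed point this is the identity $\|\bar L_{-1}J_s\|^2=2\bar h\|J_s\|^2$, and along the flow it defines the running anomalous dimension.

Let $j=i\partial X$ and $\bar\jmath=i\bar\partial X$, in an orthonormal frame, and let $\mathcal{D}$, $\bar{\mathcal{D}}$ be the pulled-back covariant derivatives. We represent $\mathcal{D}^nj$ by the monomial $p^n$, using one variable for each factor of $j$. Distinct monomials are orthogonal, with $(p^n,p^n)=n!(n+1)!$, and total derivatives are multiples of the sum of the variables. For even $m=s-2$, the singlet current and its polynomial are
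\begin{equation}
\begin{gathered}
J_s = \sum_{n=0}^m c_n \, \mathcal{D}^nj\cdot\mathcal{D}^{m-n}j \, , \quad P = \sum_{n=0}^m c_n \, p_1^n p_2^{m-n} \, , \\
c_n = \frac{(-1)^n}{n!\,(n+1)!\,(m-n)!\,(m-n+1)!} \, .
\end{gathered}
\end{equation}
The polynomial $P$ is symmetric, and $(P,\varphi)=\varphi(-1,1)$ for every homogeneous $\varphi$ of degree $m$. Thus $J_s$ is quasi-primary, and
\begin{equation}\label{eq:Jnorm}
\|J_s\|^2 = 2DZ \, , \qquad Z \equiv P(-1,1) \, .
\end{equation}

The equations of motion are $\bar{\mathcal{D}}j=\mathcal{D}\bar\jmath=0$, and $[\bar{\mathcal{D}},\mathcal{D}]=-R(\bar\jmath,j)$, where $R(\cdot,\cdot)$ is the curvature endomorphism. Therefore
\begin{equation}
\bar{\mathcal{D}}\,\mathcal{D}^nj = -\sum_{r=0}^{n-1}\mathcal{D}^{n-1-r}\left[R(\bar\jmath,j)\,\mathcal{D}^rj\right] .
\end{equation}
Derivatives of the curvature are of higher order. Dropping them, the sum corresponds to the polynomial $[(p_1+p_2)^n-p_2^n]/p_1$. Up to a conventional sign, we find
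\begin{equation}\label{eq:K}
\begin{aligned}
K_s &= 2R_{abcd}\,\bar\jmath^{\,a}\,W(p_1,p_2,p_3) :\! j^bj^cj^d \!: \, , \\
W &= \frac{P(p_1+p_2,p_3)-P(p_2,p_3)}{p_1} \, ,
\end{aligned}
\end{equation}
where $p_i$ differentiates the $i$th factor of $j$. At the same order, normal ordering can add a multiple of $R_{ab}\,\bar\jmath^{\,a}\partial^{s-1}j^b$. To this order it is a total $\partial$-derivative, which is absorbed in the second component of the current and does not enter $K_s$.

Expanding $W$ with the binomial theorem, for $a+b+c=m-1$ one obtains
\begin{equation}
\big(W,\,p_1^ap_2^bp_3^c\big) = (-1)^c\,\frac{a!\,(b+1)!}{(a+b+2)!} \, .
\end{equation}
This is an Euler beta integral, so that for every homogeneous $\varphi$ of degree $m-1$
\begin{equation}\label{eq:pairing}
(W,\varphi) = \int_0^1 dy \; y\,\varphi(1-y,y,-1) \, .
\end{equation}
Only the plane $p_1+p_2+p_3=0$ enters. Hence $W$ is orthogonal to total derivatives, and Eq.~\eqref{eq:K} is indeed quasi-primary.

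The norm of $K_s$ is a sum over the six permutations of the three factors of $j$. The symmetries of the curvature and the first Bianchi identity fix their weights, in units of $|\Rm|^2$. These are $1$ for the identity, $-1$ for the exchange of $2$ and $3$, $\frac12$ for the other two transpositions and $-\frac12$ for the two cycles. On the plane $p_1+p_2+p_3=0$,
\begin{equation}
W(p_1,p_2,p_3)-W(p_1,p_3,p_2) = Z\,\frac{p_3^m-p_2^m}{p_1} \equiv Z\varphi_1 \, .
\end{equation}
Denoting by $\varphi_2$ and $\varphi_3$ the cyclic permutations of $\varphi_1$, we arrive at
\begin{equation}\label{eq:Knorm}
\|K_s\|^2 = 4Z\vev{|\Rm|^2}\Big(W,\,\varphi_1-\frac{\varphi_2+\varphi_3}{2}\Big) \, .
\end{equation}
The three pairings follow from Eq.~\eqref{eq:pairing},
\begin{equation}
\begin{aligned}
(W,\varphi_1) &= \int_0^1 \frac{y(1-y^m)}{1-y}\,dy = \sum_{n=2}^{m+1}\frac1n \, , \\
(W,\varphi_2) &= \int_0^1 \left[(1-y)^m-1\right]dy = \frac{1}{m+1}-1 \, , \\
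(W,\varphi_3) &= \int_0^1 y\left[(1-y)^m-y^m\right]dy \\
&= \frac{1}{m+1}-\frac{2}{m+2} \, .
\end{aligned}
\end{equation}
Combining Eqs.~\eqref{eq:recombination}, \eqref{eq:Jnorm} and~\eqref{eq:Knorm}, and restoring $\alpha$, the result is
\begin{equation}\label{eq:gamma}
\gamma_s = \frac{\alpha^2\,b_s}{2D}\vev{|\Rm|^2} , \quad
b_s = \sum_{n=1}^{s-2}\frac1n+\frac1s-\frac12 \, .
\end{equation}

There are two checks. First, $b_2=0$, as required for the stress tensor. Second, at the fixed point of the sphere $S^D$ in $2+\epsilon$ dimensions one has $\alpha\,\Ric=\epsilon\,G$, and Eq.~\eqref{eq:gamma} becomes $\epsilon^2b_s/(D-1)$. This agrees with the $O(D+1)$ result of Giombi and Kirilin~\cite{GK} for all spins. Let us note that Eq.~\eqref{eq:gamma} contains two fewer target-space derivatives than the term estimated in~\cite{Basile}. At finite $D$ the current $J_s$ can mix with multilinear singlets of the same spin, and $\gamma_s$ is the diagonal entry of the mixing matrix. The divergences of those singlets are also linear in the curvature, so the whole matrix is $\mathcal{O}(\vev{|\Rm|^2})$ at fixed spin.

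For an IR-free flow, Eqs.~\eqref{eq:free} and~\eqref{eq:speed} now give
\begin{equation}\label{eq:gammabound}
\gamma_s \leq \frac{2eA^2}{D}\,b_s\,e^{-2\ell/\sqrt{D}} \, .
\end{equation}
Since $b_s\sim\log s$, this completes the proof of the dichotomy.

When $V\geq c\,t^{D/2}$, and in particular when $\chi\neq0$, this rate is exact. Indeed, Eq.~\eqref{eq:lower} then shows that the non-negative function $D/2t-|\lambda|$ is integrable. Since $|\lambda|$ is non-increasing,
\begin{equation}
t|\lambda(t)| \geq \int_t^{2t}|\lambda|\,dt' \longrightarrow \frac{D}{2}\log2 \, .
\end{equation}
Moreover $\vev{R}\leq\lambda\leq0$ and $|\Rm|^2\geq2R^2/[D(D-1)]$, so that $\vev{|\Rm|^2}\geq c/t^2$. With Eq.~\eqref{eq:maximal} we conclude that
\begin{equation}\label{eq:exact}
\gamma_s = b_s\exp\left(-\frac{2\ell}{\sqrt{D}}+\mathcal{O}(1)\right) ,
\end{equation}
where the $\mathcal{O}(1)$ term is independent of the spin.

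For the eight transverse dimensions of a D-string, an example is a smooth hypersurface of degree at least seven in $\mathbb{CP}^5$, with \emph{any} initial K\"ahler metric. Its canonical class is ample, and $G/t$ converges smoothly to a K\"ahler-Einstein metric~\cite{Cao,Tosatti}. The flow is thus IR free, with $\ell=\sqrt8\log t+\mathcal{O}(1)$. Each $\Delta_k$ is comparable to $e^{-\ell/\sqrt8}$, and each $\gamma_s$ to $b_s\,e^{-\ell/\sqrt2}$.

\section{Conclusions}\label{sec:conclusions}

For IR-free flows on closed targets, three properties are equivalent: the distance is infinite, the scalar gap closes, and the metric does not converge to a flat one. When they hold, both the scalar tower and the higher-spin tower are exponentially light, with the rates in Eq.~\eqref{eq:summary}. The exponential law originates in Eq.~\eqref{eq:speed}, which follows from the gradient structure of the flow and involves no tuning of the deformation.

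The existence of these towers does not depend on our choice of zero-mode measure. The distance $\ell_0$ of~\cite{KLL} is defined by the volume average of $|\Ric|^2$. It is finite for exponentially convergent flows, and Eq.~\eqref{eq:free} gives $\ell_0\leq C\log t$. By Eq.~\eqref{eq:scalar}, an infinite $\ell_0$ thus implies a tower that decays exponentially in $\ell_0$, albeit with a rate that depends on $A$. This proves the Ricci flow conjecture for IR-free flows on closed manifolds, with its original notion of distance.

Like those of~\cite{Basile}, our results concern the one-loop flow of the bosonic sector, leading-order operator dimensions, and lengths measured along the flow. The bounds of Sec.~\ref{sec:weyl} are exact for that flow, but describe the quantum theory only where the curvature is small. We have not treated flows that become singular in finite time, nor determined which compact transverse geometry, if any, the D1-brane cascade selects. Within the IR-free class, the appearance of light towers at infinite distance does not depend on that choice. It would be interesting to include three-form flux and winding operators, which may restore the rate $1/\sqrt{D}$ on nilmanifolds.

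\end{document}
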